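\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\rg}{rg}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\title[Koenigs' eigenvalues and a disc]{Koenigs' eigenvalues and a disc: the spectrum of composition operators with an interior fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a holomorphic self-map of $\D$ which fixes a point $\alpha\in\D$ and is not an automorphism. Arendt, C\'elari\`es and Chalendar proved that $C_\varphi$ has spectrum $\{0\}\cup\{\varphi'(\alpha)^n:n\geq0\}$ on $\Hol(\D)$. We extend their theorem to Fr\'echet and Banach spaces defined by integral means. The spectrum is always the union of this set and a disc centred at $0$, whose radius is $0$ for $\Hol(\D)$. In particular we find the spectrum and the Fredholm essential spectrum on $H^2$, on $H^p$ $(1\leq p<\infty)$ and on weighted Bergman spaces, with no assumption of univalence or boundary regularity. The proof rests on a power sum inequality, by which the resolvent controls each term of its Neumann series.
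\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\varphi$ is a holomorphic self-map of the unit disc $\D$ which is not an automorphism and has a fixed point $\alpha\in\D$. Its iterates are denoted by $\varphi_n$, and $C_\varphi f=f\circ\varphi$ for $f$ in the Fr\'echet space $\Hol(\D)$. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $e_n(z)=z^n$ and
\[
\lambda_n=\varphi'(\alpha)^n\quad(\lambda_0=1),\qquad \Lambda=\{0\}\cup\{\lambda_n:n\in\N_0\}.
\]
By Koenigs' theorem of 1884, the nonzero eigenvalues of $C_\varphi$ are the nonzero points of $\Lambda$.

The \emph{spectrum} $\sigma(T)$ of a continuous operator on a Fr\'echet space $X$ is the set of $\lambda$ for which $\lambda-T$ is not bijective. As in \cite{ACC}, an isolated point $\lambda$ of $\sigma(T)$ is a \emph{Riesz point} if $X=Y_1\oplus Y_2$ with closed invariant subspaces such that $\dim Y_1<\infty$, $\sigma(T_{|Y_1})=\{\lambda\}$ and $\lambda-T$ is bijective on $Y_2$. Its \emph{multiplicity} is $\dim Y_1$. The other points of $\sigma(T)$ form the \emph{essential spectrum} $\sigma_e(T)$, and $r_e(T)$ is the supremum of their moduli. Our starting point is the main result of \cite[Section 4]{ACC}.

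\begin{thm}[Arendt--C\'elari\`es--Chalendar]\label{th:ACC}
On $\Hol(\D)$ one has $\sigma(C_\varphi)=\Lambda$ and $\sigma_e(C_\varphi)=\{0\}$.
\end{thm}

Thus the equation $\lambda f-f\circ\varphi=g$ has a unique holomorphic solution when $\lambda\notin\Lambda$. We ask for which $\lambda$ the solution also inherits a growth condition imposed on $g$. Growth is measured by the integral means
\[
M_p(r,f)=\Big(\int_0^{2\pi}|f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\Big)^{1/p},\qquad 0<r<1 .
\]

\begin{defn}
A \emph{gauge} is a subadditive, positively homogeneous map $\Phi$ from the Borel functions $h:(0,1)\to[0,\infty]$ to $[0,\infty]$ such that $\Phi(1)<\infty$ and
\begin{equation}\label{eq:fatou}
h\leq\liminf h_n\ \text{ pointwise}\quad\Longrightarrow\quad\Phi(h)\leq\liminf\Phi(h_n).
\end{equation}
A \emph{mean space} is a Fr\'echet space, continuously injected in $\Hol(\D)$, of the form
\[
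X=\{f\in\Hol(\D):q_j(f):=\Phi_j(M_{p_j}(\cdot,f))<\infty\text{ for all }j\in\N\},
\]
with the topology of the seminorms $q_j$. Here the $\Phi_j$ are gauges and $1\leq p_j<\infty$.
\end{defn}

The gauges $\Phi_j(h)=h(r_j)$ with $r_j\uparrow1$ give $\Hol(\D)$, and $\Phi(h)=\sup h$ gives the Hardy space $H^p$. Weighted Lebesgue norms give the Bergman and mixed norm spaces with arbitrary integrable positive radial weights. Among them are the spaces $A^p_\beta$ with weight $(1-|z|^2)^\beta$, $\beta>-1$. Countable intersections of mean spaces are mean spaces.

Let $\Hol_m(\alpha)$ be the space of $f\in\Hol(\D)$ with $f(\alpha)=\dots=f^{(m)}(\alpha)=0$, and let $\psi_\alpha(z)=(\alpha-z)/(1-\overline\alpha z)$. Here is our main result.

\begin{thm}\label{th:main}
Let $X$ be a mean space. If $\alpha\neq0$, assume that $C_{\psi_\alpha}X\subset X$. Then $T={C_\varphi}_{|X}$ is a continuous operator on $X$. Let $\rho\in[0,1]$ be the infimum of those $t>0$ for which there is an $m$ such that $(t^{-n}T^ng)_n$ is bounded in $X$ for every $g\in X\cap\Hol_m(\alpha)$.
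\begin{itemize}
\item[(a)] One has
\[
\Lambda\cup\{|\lambda|<\rho\}\subset\sigma(T)\subset\Lambda\cup\{|\lambda|\leq\rho\}.
\]
\item[(b)] Each $\lambda_n$ with $|\lambda_n|>\rho$ is a Riesz point of multiplicity one. Moreover $0\in\sigma_e(T)$ and $r_e(T)=\rho$.
\item[(c)] If $X$ is a Banach space, then
\[
\sigma(T)=\Lambda\cup\{|\lambda|\leq\rho\},\qquad\sigma_e(T)=\{|\lambda|\leq\rho\}.
\]
\item[(d)] If $X$ is a Banach space in which the polynomials are dense, then $\lambda-T$ is a Fredholm operator if and only if $|\lambda|>\rho$.
\end{itemize}
\end{thm}

For $X=\Hol(\D)$ one has $\rho=0$, and this case is Theorem~\ref{th:ACC}. Since $H^p$ and $A^p_\beta$ are invariant under automorphisms and contain the polynomials densely, we also obtain the following.

\begin{cor}\label{cor:hardy}
Let $T$ be the operator $C_\varphi$ on $H^p$ or on $A^p_\beta$, where $1\leq p<\infty$ and $\beta>-1$. Then
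\[
\sigma(T)=\{|\lambda|\leq r_e(T)\}\cup\{\varphi'(\alpha)^n:n\in\N_0\},
\]
and $\lambda-T$ fails to be Fredholm exactly when $|\lambda|\leq r_e(T)$.
\end{cor}

This formula for the spectrum was known under additional hypotheses. Kamowitz \cite{Kam} treated symbols holomorphic near $\overline\D$, and Cowen and MacCluer \cite{CM94} treated univalent symbols on $H^2$; see MacCluer and Saxe \cite{MS} for other exponents. Bourdon \cite{B1,B2} dealt with classes of symbols which are smooth at finitely many points of contact with the circle. The disc is quoted for general symbols on $H^2$ in \cite[Example 5.12]{ACC}, but the result invoked there, \cite[Theorem 7.30]{CM}, assumes univalence.

For an arbitrary symbol, Gallardo-Guti\'errez and Matache \cite{GM} proved a conjecture of Cowen and MacCluer: the spectrum on $H^2$ is the union of $\Lambda$ and a \emph{connected} set containing $0$. When $\varphi'(\alpha)\neq0$, a corresponding result for general Banach spaces is \cite[Theorem 5.9]{ACC}. To our knowledge it has remained open, even on $H^2$, whether this connected set is always a disc; see \cite{Co,CM,GM} for the surrounding conjectures. Corollary~\ref{cor:hardy} shows that it is. Its last assertion answers Question~Q2 of Bourdon \cite{B1}, which was asked for the symbols of \cite{CM94,Kam}.

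On $H^\infty$ and on weighted spaces with supremum norms, which we do not consider, the disc had been obtained without univalence \cite{AL,BGL,Z}. Theorem~\ref{th:ACC} has also been developed in other directions, namely weighted operators \cite{ABCC1,ABCC2} and the unit ball \cite{O}, on the space of all holomorphic functions.

We take from \cite{Kam,CM94} the ideas of working with functions which vanish to high order at $\alpha$ and of interpolating along orbits. Those papers test the adjoint on one orbit at a time, and this need not detect the norm of $T^n$ when $\varphi$ is not univalent. Here we expand the interpolating function in a power series. This gives an inequality for power sums, in the spirit of Tur\'an \cite{T}, whose test functions are monomials and so do not depend on the orbit. The inequality can therefore be integrated over all orbits at once.

Section~\ref{sec:2} contains the elementary facts on orbits and on the resolvent in $\Hol(\D)$, and Section~\ref{sec:3} the power sum inequality. In Section~\ref{sec:4} we bound the iterates by the resolvent. Parts (a)--(c) of Theorem~\ref{th:main} follow in Section~\ref{sec:5}. Section~\ref{sec:6} contains the proof of (d) and examples.

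\section{Composition operators on mean spaces}\label{sec:2}

If $C_{\psi_\alpha}X\subset X$, then $C_{\psi_\alpha}$ is a continuous involution of $X$, by the closed graph theorem. It exchanges $\Hol_m(\alpha)$ and $\Hol_m(0)$, and it conjugates $C_\varphi$ to $C_{\psi_\alpha\circ\varphi\circ\psi_\alpha}$. So \emph{in all proofs we assume that $\alpha=0$}. We write $\Hol_m=\Hol_m(0)$ and $X_m=X\cap\Hol_m$.

By \eqref{eq:fatou}, a gauge is monotone and countably subadditive. Hence $H^\infty$ is continuously injected in $X$. Littlewood's subordination theorem \cite{CM} states that
\begin{equation}\label{eq:sub}
M_p(r,f\circ\varphi)\leq M_p(r,f)\qquad(0<p<\infty).
\end{equation}
Thus $q_j(Tf)\leq q_j(f)$, so $T$ is continuous and $\rho\leq1$. Each $X_m$ is closed and invariant under $T$.

Put
\[
\ell(z)=\log\frac1{|z|}\in(0,\infty],\qquad c=\frac{1-|\varphi'(0)|}{4}\in\Big(0,\frac14\Big].
\]
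We call a sequence $(\zeta_k)_{k\in\N_0}$ in $\D$ a \emph{chain} if
\[
\ell(\zeta_{k+1})\geq\ell(\zeta_k)+c\min(\ell(\zeta_k),1)\qquad(k\in\N_0).
\]
Every chain satisfies
\begin{align}
|\zeta_k|&\leq e^{-c(k-n)}|\zeta_n| &&\text{if $k\geq n$ and $\ell(\zeta_n)\geq1$},\label{eq:for}\\
\ell(\zeta_k)&\leq(1+c/2)^{k-n}\ell(\zeta_n) &&\text{if $k\leq n$ and $\ell(\zeta_n)\leq2$}.\label{eq:back}
\end{align}
For the second inequality, note that $\min(u,1)\geq u/2$ when $0\leq u\leq2$.

\begin{lem}\label{lem:chain}
For all $z\in\D$ and $N\in\N$, the sequence $(\varphi_k(z)^N)_k$ is a chain.
\end{lem}

\begin{proof}
The function $b=\varphi/e_1$ maps $\D$ into $\D$. By the Schwarz--Pick lemma, $|b(z)|\leq(|z|+|b(0)|)/(1+|b(0)||z|)$. Hence
\[
\ell(b(z))\geq1-|b(z)|\geq2c(1-|z|)\geq c\min(\ell(z),1).
\]
This proves the case $N=1$. The general case follows from $N\min(u,1)\geq\min(Nu,1)$.
\end{proof}

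Let $r<1$. After a number of steps depending only on $r$ and $c$, every orbit starting in $r\overline\D$ satisfies $\ell\geq1$. So \eqref{eq:for} and the Schwarz lemma give, for $m\in\N$ and $g\in\Hol_{m-1}$,
\begin{equation}\label{eq:local}
\max_{r\overline\D}|g\circ\varphi_k|\leq C_{r,m}\,e^{-cmk}\max_{r\overline\D}|g| .
\end{equation}
In particular $\rho=0$ for $X=\Hol(\D)$.

We say that $m\in\N$ is \emph{admissible} for $\lambda\neq0$ if $e^{-cm}\leq|\lambda|/2$. The next lemma is immediate from \eqref{eq:local}; it is a form of \cite[Lemma 4.3]{ACC}.

\begin{lem}\label{lem:R}
If $m$ is admissible for $\lambda$, then
\[
R_\lambda g=\sum_{k=0}^\infty\lambda^{-k-1}g\circ\varphi_k
\]
converges in $\Hol(\D)$ for $g\in\Hol_m$. The operator $R_\lambda$ is continuous on $\Hol_m$, and it is the inverse of $\lambda-C_\varphi$ on that space.
\end{lem}

\section{Power sums along orbits}\label{sec:3}

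In this section we recover one coefficient of a weighted power sum from the values of the sum. We fix a chain $(\zeta_k)$ and $n\in\N$ such that $1\leq\ell(\zeta_n)\leq2$. The constants $C$ depend only on $c$.

\begin{thm}\label{th:power}
Let $\sum_k|a_k|<\infty$ and $S_j=\sum_{k\geq0}a_k\zeta_k^j$. Then for every $A\in\N$,
\[
|a_n|\leq Ce^{2A}\sum_{i=0}^\infty e^{-i/n}|S_{A+i}|+C\sum_{k>n}e^{-c(A-1)(k-n)}|a_k\zeta_k| .
\]
\end{thm}

The terms with $k<n$ will be removed by a dilated Blaschke product.

\begin{lem}\label{lem:B}
There is a function $B$, holomorphic and bounded by $1$ on $e^{1/n}\D$, which vanishes at $\zeta_0,\dots,\zeta_{n-1}$ and satisfies
\[
|B(\zeta)|\geq1/C\quad\text{whenever}\quad\ell(\zeta)\geq\frac{\ell(\zeta_n)}{1+c/4}.
\]
\end{lem}

\begin{proof}
Let $\tau=e^{-1/n}$ and
\[
B(\zeta)=\prod_{k<n}\frac{\tau\zeta-\tau\zeta_k}{1-\tau^2\overline{\zeta_k}\zeta}.
\]
Only the lower bound needs proof. Let $\zeta$ be as in the statement, let $y=\ell(\zeta_n)\in[1,2]$, and let $d_k$ be the modulus of the $k$-th factor. Then $|\zeta|\leq e^{-1/2}$, and by \eqref{eq:back}
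\[
|\zeta_k|-|\zeta|\geq e^{-y/(1+c/2)}-e^{-y/(1+c/4)}\geq1/C .
\]
So $d_k\geq1/C$, and therefore
\[
\log\frac1{d_k}\leq C(1-d_k^2)=C\frac{(1-|\tau\zeta|^2)(1-|\tau\zeta_k|^2)}{|1-\tau^2\overline{\zeta_k}\zeta|^2}\leq C\Big(\frac1n+\ell(\zeta_k)\Big).
\]
By \eqref{eq:back}, the sum over $k<n$ is at most $C(1+4/c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:power}]
The Taylor coefficients of $B$ satisfy $|\widehat B(i)|\leq e^{-i/n}$, and
\[
\sum_{i\geq0}\widehat B(i)S_{A+i}=a_n\zeta_n^AB(\zeta_n)+\sum_{k>n}a_k\zeta_k^AB(\zeta_k).
\]
Divide by $\zeta_n^AB(\zeta_n)$, whose modulus is at least $e^{-2A}/C$. For $k>n$, \eqref{eq:for} gives $|\zeta_k/\zeta_n|^A\leq e^2|\zeta_k|e^{-c(A-1)(k-n)}$, and the result follows.
\end{proof}

\section{From the resolvent to the iterates}\label{sec:4}

In this section we show that if the series $R_\lambda g$ always has its sum in $X$, then its terms grow at most polynomially in $X$.

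\begin{thm}\label{th:iter}
Let $m$ be admissible for $\lambda\neq0$, and assume that $R_\lambda X_m\subset X_m$. For each defining seminorm $q$ of $X$ there are a continuous norm $\|\cdot\|$ on $X$ and a constant $C$ such that
\[
q(T^ng)\leq C\,n^{3+4/c}\,|\lambda|^n\,\|g\|\qquad(g\in X_m,\ n\in\N).
\]
In particular $|\lambda|\geq\rho$.
\end{thm}

For a Borel function $F$ on $\D$ put
\[
G_p(r,F)=\bigg(\int_0^{2\pi}\Big(\int_0^r|F(te^{i\theta})|^2(r-t)\,dt\Big)^{p/2}\frac{d\theta}{2\pi}\bigg)^{1/p}.
\]
Let $\E$ denote the mean over independent random signs $\eps=(\eps_s)_{s\in\N_0}$. We use four classical results.

\begin{itemize}
\item[(I)] \emph{The Littlewood--Paley theorem} \cite{FS,Pa}. For $0<p<\infty$ and holomorphic $f$,
\[
C_p^{-1}M_p(r,f-f(0))\leq G_p(r,f')\leq C_pM_p(r,f).
\]
By dilation, $C_p$ does not depend on $r$.
\item[(II)] \emph{Littlewood's inequality} \cite{CM}. If $\psi$ is a holomorphic self-map of $r\D$ fixing $0$, then $\sum_{\psi(z)=w}\log(r/|z|)\leq\log(r/|w|)$ for $0<|w|<r$, multiplicities being counted.
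\item[(III)] \emph{The Kahane--Khintchine inequality} \cite{HNVW}. For a sum $S=\sum\eps_sh_s$ in a Hilbert space and $0<p<\infty$, one has $(\E\|S\|^2)^{p/2}\leq C_p\E\|S\|^p$.
\item[(IV)] \emph{Real interpolation of Hardy spaces} \cite{Ki,Pi}. Let $0<p_0,p_1<\infty$, $0<\gamma<1$ and $1/p=(1-\gamma)/p_0+\gamma/p_1$. Then $(H^{p_0},H^{p_1})_{\gamma,p}=H^p$. Consequently, if $\mathcal H$ is a Hilbert space and a linear operator has norm at most $N_i$ from $H^{p_i}$ to $L^{p_i}(\partial\D;\mathcal H)$ for $i=0,1$, then it has norm at most $CN_0^{1-\gamma}N_1^\gamma$ from $H^p$ to $L^p(\partial\D;\mathcal H)$. Here $C$ depends only on the exponents.
\end{itemize}

Theorem~\ref{th:power} applies to the chain $(\varphi_k(z)^{2^s})_k$ when $z$ belongs to
\[
\Omega_{n,s}=\{z\in\D:1<2^s\ell(\varphi_n(z))\leq2\},\qquad s\in\N_0 .
\]
These sets form a partition of $\Omega_n=\{z:|\varphi_n(z)|\geq e^{-2}\}$, and $\Omega_0\supset\Omega_1\supset\cdots$. We treat all $s$ together by means of random signs. Fix $L\in\N$, and for $g\in\Hol(\D)$ and $j\in\N$ put
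\[
\delta_s=2^{-s-L},\qquad F_s(z)=g'(e^{-\delta_s}z),\qquad
\Theta_{j,\eps}g(z)=\int_0^z\sum_{s=0}^\infty\eps_sw^{j2^s}F_s(w)\,dw .
\]
The series converges locally uniformly in $w$, uniformly in $\eps$. So $\eps\mapsto\Theta_{j,\eps}g$ is continuous from $\{\pm1\}^{\N_0}$ to $\Hol(\D)$. Also $\Theta_{j,\eps}\Hol_m\subset\Hol_m$. Finally let
\[
V_ng=\sum_{s=0}^\infty\one_{\Omega_{n,s}}\,\varphi_n'\cdot(F_s\circ\varphi_n),\qquad
E_ng=\one_{\Omega_n}(g\circ\varphi_n)'-V_ng .
\]
The next two lemmas say that the small dilation in $F_s$ makes $\Theta_{j,\eps}$ bounded, at the price of a very small error $E_n$.

\begin{lem}\label{lem:theta}
For $0<p<\infty$ one has $M_p(r,\Theta_{j,\eps}g)\leq CL\,M_p(r,g)$, where $C$ depends only on $p$.
\end{lem}

\begin{proof}
Fix $r$ and $\theta$. For $u>0$ let $h(u)=|g'(re^{-u+i\theta})|$ and $v(u)=e^{-u}(1-e^{-u})$. The substitution $t=re^{-u}$ turns $(r-t)\,dt$ into $r^2v(u)\,du$. We have $|(\Theta_{j,\eps}g)'(re^{-u+i\theta})|\leq\Sigma_1(u)+\Sigma_2(u)$, where
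\[
\Sigma_1(u)=\sum_{s:\,\delta_s>u}h(u+\delta_s),\qquad\Sigma_2(u)=\sum_s\beta_s(u)h(u+\delta_s),
\]
and $\beta_s(u)=e^{-2^su}\one_{\{u\geq\delta_s\}}$. By (I), it suffices to show that $\int\Sigma_i^2v\leq CL^2\int h^2v$ for $i=1,2$.

Since $\sum_{\delta_s>u}u/\delta_s\leq2$, the Cauchy--Schwarz inequality gives
\[
\Sigma_1(u)^2\leq2\sum_{s:\,\delta_s>u}\frac{\delta_s}{u}\,h(u+\delta_s)^2 .
\]
For $u<\delta_s\leq1/2$ we have $(\delta_s/u)v(u)\leq\delta_s\leq Cv(u+\delta_s)$. Hence
\[
\int\Sigma_1^2v\leq C\sum_s\int_{\delta_s}^{2\delta_s}h^2v\leq C\int h^2v .
\]

At most $L$ indices $s$ satisfy $2^{-L}\leq2^su<1$, and those with $2^su\geq1$ contribute less than $1$ to $\sum_s\beta_s(u)$. So $\sum_s\beta_s\leq L+1$, and
\[
\Sigma_2(u)^2\leq(L+1)\sum_s\beta_s(u)h(u+\delta_s)^2 .
\]
If $u\geq\delta_s$ and $y=u+\delta_s$, then $\beta_s(u)\leq\beta_s(y/2)$ and $v(u)\leq e\,v(y)$. Therefore $\int\Sigma_2^2v\leq e(L+1)^2\int h^2v$.
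\end{proof}

\begin{lem}\label{lem:error}
For $1\leq p<\infty$ there are $C,\gamma>0$, depending only on $p$ and $c$, such that
\[
G_p(r,E_ng)\leq CL\,2^{-\gamma L}M_p(r,g)\qquad(n\in\N).
\]
\end{lem}

\begin{proof}
a) \emph{A crude bound for all $0<p<\infty$.} On $\Omega_{n,s}$ we have $|\varphi_n|^{2^s}\geq e^{-2}$. Hence
\[
|V_ng|^2\leq e^4\sum_s\big|\varphi_n'\,\varphi_n^{2^s}\,(F_s\circ\varphi_n)\big|^2=e^4\,\E\big|(C_\varphi^n\Theta_{1,\eps}g)'\big|^2 .
\]
Apply (III) on each radius, in $\mathcal H=L^2((0,r),(r-t)\,dt)$. Together with (I), \eqref{eq:sub} and Lemma~\ref{lem:theta}, this gives
\[
G_p(r,V_ng)^p\leq C\,\E\,G_p\big(r,(C_\varphi^n\Theta_{1,\eps}g)'\big)^p\leq CL^pM_p(r,g)^p .
\]
Using (I) and \eqref{eq:sub} again, we get $G_p(r,E_ng)\leq CL\,M_p(r,g)$.

b) \emph{A small bound for $p=2$.} Write $E_ng=\varphi_n'\cdot(\Delta\circ\varphi_n)$, where $\Delta=g'-F_s$ on $\{1<2^s\ell\leq2\}$ and $\Delta=0$ on $\{\ell>2\}$. The function $E_ng$ vanishes for $|z|<e^{-2}$, and $r-t\leq e^2t\log(r/t)$ for $e^{-2}\leq t<r$. So the change of variable $w=\varphi_n(z)$ and (II) give
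\[
G_2(r,E_ng)^2\leq C\int_{\varphi_n(r\D)}|\Delta(w)|^2\log\frac r{|w|}\,dA(w),
\]
where $dA$ is area measure. Put $w=e^{-u+i\theta}$ and $u_0=\ell(r)$. If $w\in\varphi_n(r\D)$ and $u\leq2$, then $u\geq(1+c/2)u_0$ by \eqref{eq:back}, because $n\geq1$. Hence $u\leq C(u-u_0)$.

Let $g=\sum g_ke_k$. If $1<2^su\leq2$, then $\delta_s\leq2^{-L}u$, and
\begin{align*}
\int_0^{2\pi}|\Delta(e^{-u+i\theta})|^2\frac{d\theta}{2\pi}
&=\sum_{k\geq1}k^2|g_k|^2e^{-2(k-1)u}\big(1-e^{-(k-1)\delta_s}\big)^2\\
&\leq4^{-L}u^2\sum_{k\geq1}k^4|g_k|^2e^{-2(k-1)u}.
\end{align*}
Since $dA=e^{-2u}du\,d\theta$, we obtain
\[
G_2(r,E_ng)^2\leq C4^{-L}\sum_{k\geq1}k^4|g_k|^2\int_{u_0}^\infty(u-u_0)^3e^{-2ku}\,du\leq C4^{-L}M_2(r,g)^2 .
\]

c) The proofs of a), b) and Lemma~\ref{lem:theta} involve only the values of $g$ on $r\D$. They apply to every $g$ in the Hardy space $H^p(r\D)$, with $M_p(r,g)$ read as its norm. If $p\neq2$, we rescale $r\D$ to $\D$ and apply (IV) to the linear operator $E_n$. We take $p_1=2$, with $p_0=1/2$ if $p<2$ and $p_0=2p$ if $p>2$.
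\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iter}]
Write $q(f)=\Phi(M_p(\cdot,f))$ and put $q^\sharp(F)=\Phi(G_p(\cdot,F))$. By Minkowski's inequality and Fatou's lemma, $q^\sharp$ is subadditive and has property \eqref{eq:fatou} on nonnegative Borel functions on $\D$. Also $q^\sharp(1)<\infty$. By (I), $q^\sharp(f')$ and $q(f)$ are comparable when $f(0)=0$. If $\eps\mapsto f_\eps\in\Hol(\D)$ is continuous, then $\E|f_\eps'|$ is a pointwise limit of finite averages of the functions $|f_\eps'|$. Hence
\begin{equation}\label{eq:av}
q^\sharp(\E|f_\eps'|)\leq C\sup_\eps q(f_\eps).
\end{equation}

By the closed graph theorem, $R_\lambda$ is continuous on $X_m$. We choose $\|\cdot\|=q_1+\dots+q_J$ with $J$ so large that $q\leq\|\cdot\|$, that $\max_{|z|\leq1/2}|f(z)|\leq C\|f\|$ on $X$, and that $q(R_\lambda g)\leq C\|g\|$ on $X_m$. By Lemma~\ref{lem:theta}, $\Theta_{j,\eps}X_m\subset X_m$ and
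\begin{equation}\label{eq:theta}
\|\Theta_{j,\eps}g\|\leq CL\|g\| .
\end{equation}
Let $g$ range over the functions in $X_m$ with $\|g\|\leq1$, and put
\[
K_n=\sup_gq(T^ng),\qquad b_n=\sup_gq^\sharp\big(\one_{\Omega_n}(T^ng)'\big).
\]
Then $1\geq K_0\geq K_1\geq\cdots$ and $b_0\leq C$. Below, the constants $C$ do not depend on $g$, $n$, $N$, $L$ or $A$.

a) \emph{The set $\Omega_n$.} Let $n\in\N$, let $A>m$ be an integer, and let $z\in\Omega_{n,s}$. We apply Theorem~\ref{th:power} with
\[
\zeta_k=\varphi_k(z)^{2^s},\qquad a_k=\lambda^{-k-1}\varphi_k'(z)F_s(\varphi_k(z)).
\]
The sequence $(a_k)$ is summable by \eqref{eq:local}, since $F_s\in\Hol_{m-1}$ and $|\varphi_k'(z)|\leq(1-|z|^2)^{-1}$. By the orthogonality of the signs and Lemma~\ref{lem:R},
\[
S_j=\E\big[\eps_s(R_\lambda\Theta_{j,\eps}g)'(z)\big],\qquad
\lambda^{k+1}a_k\zeta_k=\E\big[\eps_s(T^k\Theta_{1,\eps}g)'(z)\big].
\]
Moreover $V_ng(z)=\lambda^{n+1}a_n$. Put $\vartheta=e^{-c(A-1)}/|\lambda|$, so that $\vartheta\leq1/2$. We obtain
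\[
|V_ng|\leq Ce^{2A}|\lambda|^n\sum_{i\geq0}e^{-i/n}\,\E\big|(R_\lambda\Theta_{A+i,\eps}g)'\big|
+C\sum_{k>n}\vartheta^{k-n}\,\E\big|(T^k\Theta_{1,\eps}g)'\big|
\]
at $z$. The right-hand side does not involve $s$, and $V_ng=0$ off $\Omega_n$, so this holds on all of $\D$. Apply $q^\sharp$, and use \eqref{eq:av}, \eqref{eq:theta}, $\sum_ie^{-i/n}\leq2n$, and $K_k\leq K_n$ for $k>n$. Adding the error from Lemma~\ref{lem:error}, we get
\begin{equation}\label{eq:outer}
b_n\leq Ce^{2A}nL|\lambda|^n+CLe^{-cA}K_n+CL2^{-\gamma L}\qquad(n\in\N).
\end{equation}

b) \emph{The complement of $\Omega_n$.} For $|w|\leq e^{-2}$ we have $|g'(w)|\leq C|w|^m$ and $|\varphi_l'(w)|\leq2$. So \eqref{eq:for} gives
\[
|(T^lg)'(w)|\leq C(|\lambda|/2)^l|w|^m\qquad(l\in\N_0).
\]
If $z\notin\Omega_0$, we use this with $w=z$ and $l=n$. If $z\in\Omega_k\setminus\Omega_{k+1}$ with $k<n$, we use it with $w=\varphi_{k+1}(z)$ and $l=n-k-1$. In that case the chain rule gives
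\begin{align*}
|(T^ng)'(z)|&\leq C(|\lambda|/2)^{n-k}|\varphi_{k+1}(z)|^m|\varphi_{k+1}'(z)|\\
&\leq C(|\lambda|/2)^{n-k}|(T^kh)'(z)|,
\end{align*}
where $h=\varphi^{m+1}$ is a fixed element of $X_m$. Altogether,
\[
|(T^ng)'|\leq\one_{\Omega_n}|(T^ng)'|+C\Big(\frac{|\lambda|}2\Big)^n+C\sum_{k<n}\Big(\frac{|\lambda|}2\Big)^{n-k}\one_{\Omega_k}|(T^kh)'| .
\]
Applying $q^\sharp$, we find
\begin{equation}\label{eq:inner}
|\lambda|^{-n}K_n\leq C+C\max_{0\leq k\leq n}|\lambda|^{-k}b_k .
\end{equation}

c) \emph{Conclusion.} Let $N\in\N$ and $D=\max_{0\leq n\leq N}|\lambda|^{-n}K_n$, a finite number. By \eqref{eq:outer} and \eqref{eq:inner}, there is a constant $C_0$ such that
\[
D\leq C_0e^{2A}NL+C_0Le^{-cA}D+C_0L2^{-\gamma L}\max(1,|\lambda|^{-N}).
\]
Take $L=N^2$, so that the last term is bounded independently of $N$. Let $A$ be the least integer greater than $m$ with $C_0Le^{-cA}\leq1/2$. Then $e^{2A}\leq CN^{4/c}$, and the middle term is at most $D/2$. Hence $D\leq CN^{3+4/c}$.

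This is the asserted estimate. It shows that $(t^{-n}T^ng)_n$ is bounded for all $t>|\lambda|$ and $g\in X_m$. Thus $\rho\leq|\lambda|$.
\end{proof}

\section{The spectrum of composition operators on mean spaces}\label{sec:5}

We can now determine $\sigma(T)$. The classes of $e_0,\dots,e_m$ form a basis of $X/X_m$, and $Te_n-\lambda_ne_n\in X_n$. So $T$ induces on $X/X_m$ a triangular operator with diagonal $\lambda_0,\dots,\lambda_m$. A spectrum in a Fr\'echet space need not be closed, and the point $0$ requires a separate argument.

\begin{lem}\label{lem:zero}
The operator $T$ is not surjective.
\end{lem}

\begin{proof}
Suppose that it is. Then $e_1=f\circ\varphi$ for some $f\in X$. So $\varphi$ is not constant, $f(0)=0$ and $|f'(0)|>1$. For $|\xi|\leq1$ and $k\in\N$, the bounded function $(1-\xi e_1)^{1/k}$ equals $h\circ\varphi$ for some $h\in X$. Then $h^k=1-\xi f$ on $\varphi(\D)$, and hence on $\D$. Having holomorphic roots of all orders, $1-\xi f$ has no zero. Thus $f(\D)\subset\D$, which contradicts the Schwarz lemma.
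\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (a)--(c)]
(a) Let $\lambda\notin\sigma(T)$. Then $\lambda\neq0$ by Lemma~\ref{lem:zero}. For every $m$, the operator induced by $\lambda-T$ on $X/X_m$ is surjective, hence injective. It follows that $\lambda\notin\Lambda$ and that $(\lambda-T)X_m=X_m$. For admissible $m$ this means that $R_\lambda X_m\subset X_m$. By Theorem~\ref{th:iter}, $|\lambda|\geq\rho$. This proves the first inclusion.

Now let $|\lambda|>\rho$. For all large $m$ and all $g\in X_m$, the series $R_\lambda g$ converges in $X$, by the definition of $\rho$. So
\begin{equation}\label{eq:bij}
\lambda-T\text{ is bijective on $X_m$ for all large $m$}.
\end{equation}
If also $\lambda\notin\Lambda$, then $\lambda-T$ is bijective on $X/X_m$, and therefore on $X$.

(b) Let $|\lambda_n|>\rho$. By (a), $\lambda_n$ is isolated in $\sigma(T)$. Choose $m\geq n$ such that $S=\lambda_n-T$ is bijective on $X_m$, and let $\dot S$ be the induced operator on $X/X_m$. The nonzero number $\lambda_n$ occurs only once among $\lambda_0,\dots,\lambda_m$. So $\dim\ker\dot S=1$ and $X/X_m=\ker\dot S\oplus\rg\dot S$. The quotient map sends $\ker S$ bijectively onto $\ker\dot S$, and $\rg S$ is the preimage of $\rg\dot S$. Hence $\rg S$ is closed and $X=\ker S\oplus\rg S$. Thus $\lambda_n$ is a Riesz point of multiplicity one.

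If $0$ were a Riesz point, it would be isolated in $\Lambda$, and so $\varphi'(0)=0$. Also $T$ would be bijective on a subspace of finite codimension. This is impossible, because then $\bigcap_n\rg T^n=\{0\}$. So $0\in\sigma_e(T)$. By (a), no point of $\{|\lambda|<\rho\}$ is isolated in $\sigma(T)$. Hence $r_e(T)=\rho$.

(c) In a Banach space the spectrum is closed, so this follows from (a) and (b).
\end{proof}

\section{Fredholm properties on Banach spaces}\label{sec:6}

In this section, up to the examples, $X$ is a Banach mean space. We may take $\|\cdot\|=q_1+\dots+q_J$ as its norm, for some $J$. The same formula defines $\|F\|$ for any Borel function $F$ on $\D$. Part (d) of Theorem~\ref{th:main} rests on the following estimate.

\begin{lem}\label{lem:fred}
Assume that $\mu\neq0$ and that $\mu-T$ is Fredholm. If $m$ is admissible for $\mu$, then $\|\varphi_n^m\|\leq Cn|\mu|^n$ for all $n\in\N$.
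\end{lem}

\begin{proof}
The space $Y=(\mu-T)X_m$ is closed and has finite codimension $d$ in $X_m$, and $R_\mu:Y\to X_m$ is bounded. Let $\Pi$ be a bounded projection of $X_m$ onto $Y$. The functions $f_j=R_\mu\Pi e_j$, $j>m$, form a bounded sequence in $X$. Fix distinct numbers $t_0,\dots,t_d$ in $[e^{-1-c/4},e^{-1}]$.

a) \emph{A pointwise bound.} Suppose that $z_0,\dots,z_d\in\D$ are such that $w_l=\varphi_n(z_l)$ has modulus $t_l$ for each $l$. Let $B$ be the product of the $d+1$ functions which Lemma~\ref{lem:B} associates with the chains $(\varphi_k(z_l))_k$. Then $B(\varphi_k(z_l))=0$ for $k<n$, and each $|B(w_l)|$ is bounded below in terms of $c$ and $d$.

Call a polynomial $Q$ of degree at most $d$ \emph{normalized} if the moduli of its coefficients add up to $1$. By Lagrange interpolation there is $\eta>0$, depending only on $c$ and $t_0,\dots,t_d$, such that
\[
\max_l|(BQ)(w_l)|\geq2\eta\quad\text{for every normalized }Q .
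\]
Fix an integer $A>m$ with $\sum_{k\geq1}(e^{-cA}/|\mu|)^k\leq\eta$. It depends neither on $n$ nor on the $z_l$.

Since $Y$ has codimension $d$, we can choose a normalized $Q$ such that $P=e_ABQ\in Y$. Take $l$ with $|(BQ)(w_l)|\geq2\eta$. As $|BQ|\leq1$ on $\D$, \eqref{eq:for} gives
\[
|R_\mu P(z_l)|=\Big|\sum_{k\geq n}\mu^{-k-1}P(\varphi_k(z_l))\Big|\geq\eta\,e^{-2A}|\mu|^{-n-1}.
\]
On the other hand, $R_\mu P=R_\mu\Pi P=\sum_{i\geq0}\widehat P(A+i)f_{A+i}$. Here $|\widehat P(A+i)|\leq e^de^{-i/n}$, because $|BQ|\leq e^d$ on $e^{1/n}\D$. Therefore $U_n(z_l)\geq1$, where
\[
U_n=\eta^{-1}e^{2A+d}|\mu|^{n+1}\sum_{i\geq0}e^{-i/n}|f_{A+i}| .
\]
The function $U_n$ is continuous and subharmonic, it does not depend on $z_0,\dots,z_d$, and $\|U_n\|\leq Cn|\mu|^n$.

We have shown that the $d+1$ level sets $\{|\varphi_n|=t_l\}$ cannot all contain a point where $U_n<1$. So there is $t\in\{t_0,\dots,t_d\}$ such that $U_n\geq1$ on the whole set $\{|\varphi_n|=t\}$, which may be empty.

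b) \emph{The maximum principle.} Let $\chi_n$ be the indicator function of $\{|\varphi_n|>e^{-1}\}$. Fix $r<1$ and $1\leq p<\infty$. Let $H$ be the Poisson integral in $r\D$ of $U_n^p$, so that $H\geq U_n^p$ on $r\overline\D$. Let $\omega$ be the harmonic measure in $r\D$ of $\{z:|z|=r,\ |\varphi_n(z)|>t\}$.

The open set $\{z\in r\D:|\varphi_n(z)|<t\}$ contains $0$. At a boundary point where $|\varphi_n|=t$ we have $H\geq1$, while $\omega\leq1$ everywhere. At any other boundary point, $|z|=r$ and $|\varphi_n(z)|<t$, so $\omega$ tends to $0$. Hence $\omega(0)\leq H(0)$. Since $t\leq e^{-1}$, this gives $M_p(r,\chi_n)\leq M_p(r,U_n)$. Consequently
\[
\|\chi_n\|\leq C(n+1)|\mu|^n\qquad(n\in\N_0),
\]
the case $n=0$ being trivial.

c) Given $z$, consider the last $k\leq n$ with $\chi_k(z)=1$, if there is one. Then \eqref{eq:for} shows that
\[
|\varphi_n|^m\leq e^{-cmn}+\sum_{k=0}^ne^{-cm(n-k-1)}\chi_k .
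\]
Take norms and use $e^{-cm}\leq|\mu|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
If $|\lambda|>\rho$, then $\lambda-T$ is Fredholm by \eqref{eq:bij}. The set of $\lambda$ for which $\lambda-T$ is not Fredholm is closed, and it is nonempty since $\dim X=\infty$. So it suffices to show that it contains every $\lambda$ with $0<|\lambda|<\rho$.

Suppose that $\lambda-T$ is Fredholm for such a $\lambda$. Then so is $\mu-T$ for some $\mu$ with $0<|\mu|<|\lambda|$. Let $m$ be admissible for $\mu$, and hence for $\lambda$. A polynomial $g\in X_m$ satisfies $|g|\leq C|e_m|$ on $\D$, so $\|T^ng\|\leq Cn|\mu|^n$ by Lemma~\ref{lem:fred}. Thus the series $R_\lambda g$ converges in $X$, and $g\in(\lambda-T)X_m$.

These polynomials are dense in $X_m$, as one sees by removing the terms of degree at most $m$ from an approximating sequence. Since $(\lambda-T)X_m$ is closed, it equals $X_m$. Now Theorem~\ref{th:iter} gives $|\lambda|\geq\rho$, a contradiction.
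\end{proof}

We end with two examples. The second shows that the closed disc in Theorem~\ref{th:main}(c) may have to be replaced by the open one in a Fr\'echet space.

\begin{exam}
(1) Let $X=H^2$ and $\varphi'(\alpha)\neq0$. Let $\kappa$ be Koenigs' eigenfunction, determined by $\kappa\circ\varphi=\lambda_1\kappa$ and $\kappa'(\alpha)=1$. Put $h(\kappa)=\sup\{p>0:\kappa\in H^p\}$, with $\sup\emptyset=0$. By the work of Bourdon and Shapiro \cite{BS} and of Poggi-Corradini \cite{PC}, $r_e(T)=|\lambda_1|^{h(\kappa)/2}$. Corollary~\ref{cor:hardy} now gives, for every such symbol,
\[
\sigma(T)=\{|\lambda|\leq|\lambda_1|^{h(\kappa)/2}\}\cup\{\lambda_1^n:n\in\N_0\}.
\]
So the spectrum is determined by the two numbers $\varphi'(\alpha)$ and $h(\kappa)$.

(2) Let $\varphi(z)=z/(2-z)$ and $X=\bigcap_{\beta>0}A^2_\beta$. On $A^2_\beta$ the spectrum is $\Lambda\cup\{|\lambda|\leq2^{-1-\beta/2}\}$, by Hurst \cite{H}. Hence $\lambda-T$ is bijective on $X$ if $|\lambda|\geq1/2$ and $\lambda\notin\Lambda$. On the other hand, $\varphi_n(z)=z/(2^n(1-z)+z)$ has modulus at least $1/4$ on $\{z\in\D:|1-z|\leq2^{-n}\}$ for $n\geq1$. So, for each $m$, the norm of $T^ne_{m+1}$ in $A^2_\beta$ is at least a constant times $2^{-n(1+\beta/2)}$. Thus $\rho\geq1/2$, and
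\[
\sigma(T)=\{|\lambda|<1/2\}\cup\{1/2,1\}.
\]
\end{exam}

\begin{rem}
Each inclusion in Theorem~\ref{th:main}(a) can therefore be an equality with $\rho>0$. For a general mean space which is not a Banach space, we do not determine which points of the circle $|\lambda|=\rho$ outside $\Lambda$ belong to the spectrum.
\end{rem}

\end{document}
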